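\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Sharp threshold for self-localization of Bose particles in an interacting Fermi system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that $N$ bosons weakly coupled to a large interacting Fermi gas self-localize above a threshold, which we determine exactly in the limit of large $N$. We start from the many-body Hamiltonian and assume no product ansatz, BCS approximation or spherical symmetry. The fermions may be normal or superfluid, and at zero temperature their volume may be arbitrarily large. In three dimensions the critical repulsive coupling is $g_c\simeq\lambda_c^{2/5}(2m_b)^{-3/5}N^{-2/5}$, where $m_b$ is the boson mass and $\lambda_c$ is given by a variational formula containing only the exact pressure of the Fermi gas. Above $g_c$ almost all bosons gather in one droplet, whose energy and profile we characterize. Below $g_c$ no such droplet forms. The transition is of first order, and the results also hold in thermal equilibrium well below the condensation temperature of the bosons. In one dimension the threshold constant vanishes for both signs of the coupling.
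\end{abstract}

\maketitle

\section{Introduction}

Mixtures of ultra-cold atoms allow one quantum gas to serve as a tunable medium for another. With a condensate placed in a Fermi sea, experiments have revealed phase separation \cite{Lous} and an attraction between bosons mediated by the fermions \cite{DeSalvo}.

An impurity deforms its medium and may become trapped in the deformation. This self-localization has been predicted for electrons in fluctuating media \cite{Krivoglaz}, and for one or several atoms in a condensate \cite{BECimp,Santamore}. Targo\'nska and Sacha \cite{TS} studied bosons in a Fermi superfluid. They assumed a product state of the two species, BCS mean-field theory and spherical symmetry, and solved the resulting equations numerically. In three dimensions (3D) they found an abrupt localization at a non-zero repulsion, which is larger for lighter bosons. In one dimension (1D) they found localization for both signs of the coupling.

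Related treatments describe the fermions by the Thomas-Fermi approximation \cite{Solenov,Huang,MJ}. In particular, My\'sliwy and Jachymski \cite{MJ} obtained a first-order self-trapping of a single impurity in 3D, and noted that they expect only a crossover in the full quantum problem. Solitons and droplets of attractive mixtures have been studied by mean-field, perturbative and variational methods \cite{Karpiuk,Rakshit,Foster}. The closest rigorous work is that of C\'ardenas, Miller, Mitrouskas and Pavlovi\'c \cite{CMMP}. They derive the mediated pair attraction, and a collapse caused by it, for ideal fermions in a fixed box when $k_F\to\infty$. In that limit the Fermi sea responds linearly. A stable 3D droplet requires the non-linear response, because it is the saturation of the fermion depletion that stops the collapse.

Here we prove that self-localization is a property of the exact ground state and Gibbs state, and we find the threshold as a function of the boson number, the boson mass and the equation of state of the fermions. The interactions between fermions need not be weak. The results are asymptotic in the boson number, and at zero temperature the bosons may be an arbitrarily small fraction of all particles.

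The main difficulty is the size of the medium. Known error bounds for the local density approximation \cite{LLS,Mietzsch} grow with the number of fermions, whereas the binding energy does not. We prove a lower bound whose error is proportional to the number of bosons, however they are spread (Lemma 3). The other tools are familiar: localization in Fock space \cite{Lewin}, the Hoffmann-Ostenhof inequality \cite{HO} combined with a de Finetti argument in the spirit of Refs.~\cite{Kiessling,BH}, comparison with the ideal Bose gas through the relative entropy \cite{DSY}, and concentration-compactness \cite{Lions}.

Section~\ref{model} defines the model. In Sec.~\ref{results} we state the theorem, apply it in 3D and 1D, and prove it. Section~\ref{conclusions} contains conclusions.

\section{Model description}
\label{model}

We set $\hbar=m_f=k_B=1$. A periodic box of side $L$ in $d\le3$ dimensions contains $N$ bosons at positions $X=(x_1,\dots,x_N)$, and fermions with chemical potential $\mu$ at positions $y_k$ with spins $\alpha_k=\pm$. The Hamiltonian is $H=H_b+H_f+H_{bf}$, where
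\be
H_b=-\sum_{i=1}^N\frac{\nabla_i^2}{2m_b},\qquad
H_f=\sum_k\Big(-\frac{\nabla_k^2}{2}-\mu\Big)+\sum_{k<l}u_{\alpha_k\alpha_l}(|y_k-y_l|),\qquad
H_{bf}=g\sum_{i,k}w(x_i-y_k).
\ee
As in Ref.~\cite{TS}, the bosons do not interact directly. The function $w$ is fixed, bounded and of finite range, with $\int w=1$. For small $g$ in 3D, $g\simeq2\pi a_{bf}(1+1/m_b)$ is the usual coupling constant. We write $s={\rm sgn}\,g$.

Fermions of equal spin have a hard core of diameter $r_0>0$, which may be arbitrarily small. Fermions of opposite spin have a hard core of diameter at most $r_0$, or none. Outside the cores we require only
\be\label{tail}
|u_{\alpha\alpha'}(r)|\le C(1+r)^{-d-2}.
\ee
Attractive wells, resonant scattering and van der Waals tails are thus allowed. Throughout, $C$ denotes constants independent of $N$ and $L$. Because of the cores, a unit cube holds at most $C$ fermions, so $\|H_{bf}\|\le C|g|N$.

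Let $\Phi(g)=-T\ln{\rm Tr}\,e^{-H/T}$, which at $T=0$ means the ground state energy. Averages $\la\cdot\ra$ refer to the Gibbs state or to any ground state. The symbol $\E$ denotes the average over the boson positions $X$ measured in that state.

We introduce a length and a scaled boson number,
\be\label{scales}
R=(2m_b|g|)^{-1/2},\qquad \lambda=\frac{|g|N}{R^d}=(2m_b)^{d/2}|g|^{1+d/2}N,
\ee
so that $N=2m_b\lambda R^{d+2}$. We fix $\lambda$, $s$, $m_b$, $\mu$ and the potentials, and take the limit
\be\label{limit}
N\to\infty,\qquad L/R\to\infty,\qquad T\to T_0\in[0,\infty),\qquad
\begin{cases}T^{3/2}L^3/N\to0,&d=3,\\ T=0,&d<3.\end{cases}
\ee
The last condition in 3D says that $T$ is much lower than the condensation temperature of the ideal Bose gas in the box. At $T=0$ there is no upper restriction on $L$, and one may send $L\to\infty$ first.

Let $P(\nu)$ be the pressure of the infinite Fermi gas at chemical potential $\nu$ and temperature $T_0$. Its existence is part of Lemma 2. It is non-negative, non-decreasing and convex, and it is Lipschitz because the density is bounded. We assume that the density $\rho=P'(\mu)$ is positive and that the compressibility $\kappa=P''(\mu)$ is finite, in the sense that
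\be\label{F}
F(v)\equiv P(\mu-v)-P(\mu)+\rho v=\tfrac12\kappa v^2+o(v^2)\qquad(v\to0).
\ee
By convexity such an expansion holds for almost every $\mu$. Nothing is assumed about the phase of the gas. The function $F$ is convex and Lipschitz, and
\be\label{Fbound}
0\le F(v)\le C_0\min(|v|,v^2).
\ee

For real $\psi\in H^1(\mathbb R^d)$ we define
\be
M(\psi)=\int\psi^2,\qquad K(\psi)=\int|\nabla\psi|^2,\qquad U(\psi)=\int F(s\psi^2),\qquad \cE=K-U,
\ee
and
\be\label{lc}
e(\lambda)=\inf_{M(\psi)=\lambda}\cE(\psi),\qquad
\lambda_c=\inf_{U(\psi)>0}M(\psi)\left[\frac{K(\psi)}{U(\psi)}\right]^{d/2}.
\ee

In a translation invariant state the mean boson density is uniform, so localization has to be sought in single measurements. We divide the box into cubic cells $Q_j$ of side $\ell$, with $\ell\to\infty$ and $\ell/R\to0$. The histogram $n_X(x)$ is the number of bosons in the cell containing $x$, divided by $N\ell^d$. We put $V_X=gNn_X$. Finally, $\rho_X(x)$ is the mean fermion density in the cell containing $x$, conditioned on the histogram.

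\section{Results}
\label{results}

\textbf{Theorem.} {\it In the limit (\ref{limit}) the following statements hold.

(a) The free energy is
\be\label{main}
\Phi(g)-\Phi(0)=g\rho N+R^d\,[e(\lambda)+o(1)].
\ee
Here $e(\lambda)=0$ for $\lambda\le\lambda_c$ and $e(\lambda)<0$ for $\lambda>\lambda_c$.

(b) For $\lambda>\lambda_c$ the bosons form a single droplet. That is, in probability,
\be
\inf_{z,\psi_*}\int_{[-L/2,L/2]^d}\left|n_X(z+x)-\frac{\psi_*^2(x/R)}{\lambda R^d}\right|dx\to0,
\ee
where $z$ runs over the box and $\psi_*$ over the minimizers for $e(\lambda)$.

(c) For $\lambda<\lambda_c$ and any fixed $D$, the largest fraction of bosons contained in a ball of radius $DR$ tends to zero in probability.

(d) Let $P$ be continuously differentiable. For any union of cells $S_X$ of volume at most $CR^d$, which may depend on the histogram,
\be
\E\int_{S_X}|\rho_X-P'(\mu-V_X)|=o(R^d).
\ee}

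Part (d) describes the deformation of the Fermi gas that holds the bosons together. We shall need the following properties of the variational problem.

\medskip
\textbf{Lemma 1.} {\it (i) $-C\lambda\le e(\lambda)\le0$, and $e(\lambda)<0$ if and only if $\lambda>\lambda_c$.

(ii) If $M(\psi)=\lambda'\le\lambda$, then
\be\label{dil}
\cE(\psi)\ge\frac{\lambda'}{\lambda}\,e(\lambda)+\left[1-(\lambda'/\lambda)^{2/d}\right]K(\psi)\ge e(\lambda).
\ee

(iii) Let $M(\psi_n)\to\lambda$, $\limsup\cE(\psi_n)\le e(\lambda)$ and $\liminf U(\psi_n)>0$. Then a subsequence converges in $L^2$, after translations, to a minimizer for $e(\lambda)$.}

\medskip
{\it Proof.} We have $0\le U\le C_0M$, and $K$ can be made arbitrarily small at fixed $M$. This gives the bounds in (i). The dilation $\psi(x)\to\psi(x/r)$ turns $(M,K,U)$ into $(r^dM,r^{d-2}K,r^dU)$. The choice $r^d=\lambda/M$ gives the rest of (i), and also (ii).

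In (iii) the sequence is bounded in $H^1$, and $\int\psi_n^4\ge U(\psi_n)/C_0$ stays away from zero. The Sobolev inequality on unit cubes $q$ gives $\int\psi_n^4\le C\|\psi_n\|_{H^1}^2\sup_q\|\psi_n\|_{L^4(q)}^2$. By the Rellich theorem a translated subsequence therefore has a weak limit $\psi$ of mass $\lambda'\in(0,\lambda]$.

Write $\psi_n=\psi+\zeta_n$. Both $M$ and $K$ are additive in this decomposition up to $o(1)$. So is $U$, because $|F(s(a+b)^2)-F(sa^2)-F(sb^2)|\le C|ab|$ and $\int|\psi\zeta_n|\to0$. Applying (\ref{dil}) to $\zeta_n$ and then to $\psi$, we get
\be
e(\lambda)\ge\cE(\psi)+(1-\lambda'/\lambda)\,e(\lambda)\ge e(\lambda)+\left[1-(\lambda'/\lambda)^{2/d}\right]K(\psi).
\ee
Since $K(\psi)>0$, we must have $\lambda'=\lambda$. Hence the convergence is strong in $L^2$ and $\psi$ is a minimizer. $\square$

\medskip
For $\lambda>\lambda_c$ the condition on $U$ in (iii) holds automatically, as $U\ge-\cE$. Minimizers then exist, and they form a compact set in $L^2$ up to translations.

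\subsection{Three dimensional model}

Let $g>0$. From $P\ge0$ we get $F(v)\ge\rho v-P(\mu)$, so $U$ is not identically zero and $\lambda_c<\infty$. By (\ref{Fbound}), $F(v)\le C_0v^{5/3}$. The H\"older and Sobolev inequalities then give $U\le CM^{2/3}K$, so $\lambda_c>0$. The Theorem thus yields the critical coupling
\be\label{gc}
g_c\simeq\lambda_c^{2/5}\,(2m_b)^{-3/5}\,N^{-2/5},\qquad 0<\lambda_c<\infty.
\ee
At fixed $g/g_c>1$ the size of the droplet grows as $N^{1/5}$ and its binding energy as $N^{3/5}$.

The transition is of first order. For $\lambda>\lambda_c$ a minimizer satisfies
\be
K<U\le C_0\int\psi^4\le C\lambda^{1/2}K^{3/2},
\ee
so $K$ and $U$ stay away from zero as $\lambda\downarrow\lambda_c$. By Lemma 1(iii) the minimizers converge, along subsequences and up to translations, to a minimizer $\psi_c$ of mass $\lambda_c$ with $K(\psi_c)=U(\psi_c)$. The droplet therefore appears with a finite size in units of $R$. The energy has a kink:
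\be
-\rho\,(\lambda-\lambda_c)\le e(\lambda)\le-\frac{2K(\psi_c)}{3\lambda_c}(\lambda-\lambda_c),\qquad\lambda\ge\lambda_c.
\ee
The upper bound follows by dilating $\psi_c$. The lower bound follows from $K\ge(\lambda_c/\lambda)^{2/3}U\ge(\lambda_c/\lambda)U$ and $U\le\rho\lambda$.

Pairing and temperature enter (\ref{gc}) only through the pressure. By (\ref{lc}), if the functions $F$ of two media agree within a factor $1+\epsilon$, their critical couplings agree within a factor $(1+\epsilon)^{3/5}$. Weak pairing contributes little to the pressure, which accounts for the observation in Ref.~\cite{TS} that its thermal suppression hardly affects the bosons.

To obtain a number, we evaluate (\ref{lc}) for the scale invariant pressure $P(\nu)=\frac25\rho\mu(\nu/\mu)_+^{5/2}$. This is the $T=0$ equation of state of the ideal and unitary gases, and for finite-range forces it is an approximate input. It gives
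\be
\lambda_c=\Lambda\,\mu\rho^{-3/2},\qquad
\Lambda=\inf_f\ \int f^2\left[\frac{\int|\nabla f|^2}{\int\gamma(f^2)}\right]^{3/2},\qquad
\gamma(t)=t-\tfrac25\left[1-(1-t)_+^{5/2}\right].
\ee
We bound $\Lambda$ by means of
\be\label{gamma}
\tfrac34t^2-\tfrac9{50}t^3\le\gamma(t)\le\tfrac35t^{5/3},\qquad t\ge0.
\ee
For $t\le1$ we have $\gamma=\frac34t^2-\sum_{n\ge3}a_nt^n$ with $a_n>0$ and $\sum a_n=\frac3{20}$, which gives the left inequality. For $t\ge1$ the difference of its two sides is a cubic with minimum $\frac1{60}$ at $t=\frac53$. The right inequality for $t\ge1$ is Young's inequality. For $t<1$, expand $\frac35t^{5/3}-t+\frac25=\sum_{n\ge2}c_n(1-t)^n$. Here $c_n>0$, $\sum c_n=\frac25$ and $\sum nc_n=1$, so by Jensen's inequality the sum is at least $\frac25(1-t)^{5/2}$.

The Gaussian $f^2=2e^{-x^2}$ has $\int f^2=2\pi^{3/2}$ and $\int|\nabla f|^2=\frac32\int f^2$, and (\ref{gamma}) gives $\int\gamma(f^2)>0.391\int f^2$. Hence $\Lambda<84$. The best constant in $(\int f^2)^{2/3}\int|\nabla f|^2\ge k_1\int|f|^{10/3}$ has the known value $k_1\approx9.578$ \cite{Lieb}, so $\Lambda\ge(5k_1/3)^{3/2}>63$.

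In the units of Ref.~\cite{TS}, $k_F=1$ and $\rho=1/3\pi^2$. Writing $\mu=\xi E_F$, we obtain
\be\label{number}
g_c\simeq c\,\xi^{2/5}\left(\frac{m_f}{m_b}\right)^{3/5}N^{-2/5},\qquad
c=\left(\frac\Lambda2\right)^{2/5}\left(\frac{3\pi^2}2\right)^{3/5}\in(20.0,\,22.5).
\ee
For $100$ atoms of $^{23}$Na in $^{40}$K with $\xi=1$, this asymptotic formula gives a value between $4.4$ and $5.0$. That is compatible with the localization found at $g=10$ in Ref.~\cite{TS}. Replacing sodium by $^7$Li raises $g_c$ by the factor $(23/7)^{3/5}\approx2.0$, whatever the equation of state.

The Theorem also covers $g<0$. In that case, however, the scale invariant pressure would give $\lambda_c=0$, as one sees by increasing the amplitude of $\psi$ in (\ref{lc}). Attractive droplets in 3D thus depend on the short-range repulsion between fermions. This agrees with the collapse found for contact interactions \cite{TS}.

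\subsection{One dimensional model}

Let $\kappa>0$ and take $\psi=Af$ in (\ref{lc}) with $A\to0$. Then $M$ and $K$ are proportional to $A^2$, while $U\simeq\frac12\kappa A^4\int f^4$. Hence $\lambda_c=0$ for both signs of $g$. The exact ground state contains a soliton for every $\lambda>0$.

For small $\lambda$ its energy is explicit. Any $\psi$ of mass $\lambda$ with $\cE(\psi)\le0$ has $K\le C_0\lambda$, so $\sup\psi^2\le(MK)^{1/2}\le C\lambda$. Therefore $U=[\frac12\kappa+o(1)]\int\psi^4$, uniformly over such functions. The sharp inequality $\int\psi^4\le(M^3K/3)^{1/2}$ \cite{Nagy} is saturated by hyperbolic secants, and it gives
\be
e(\lambda)=-\frac{\kappa^2\lambda^3}{48}\,[1+o(1)],\qquad\lambda\to0.
\ee
In the original units the binding energy is $m_b\kappa^2g^4N^3/24$. It is attained to this order by a density proportional to ${\rm sech}^2(m_b\kappa g^2Nx/2)$. This is the bright soliton of the induced interaction $-\kappa g^2$ \cite{Viverit,Karpiuk}, with $\kappa$ now the exact compressibility. It extends over many fermions, unlike the narrow vector soliton of Ref.~\cite{TS}.

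\subsection{Response of the Fermi sub-system}

We turn to the proof of the Theorem. A {\it step potential} $V$ takes a constant value $v_j$ in each cell $Q_j$. Let $\hat V=\sum_kV(y_k)$, and let $\Omega(V)$ be the grand potential of $H_f+\hat V$ at temperature $T$. The local density approximation to $\Omega(V)-\Omega(0)$ is
\be
\cL(V)=\int[P(\mu)-P(\mu-V)]=\int[\rho V-F(V)].
\ee

\textbf{Lemma 2.} {\it The pressure exists. There is $\delta>0$, independent of $L\ge2\ell$ and tending to zero as $\ell\to\infty$ and $T\to T_0$, such that for every step potential
\be\label{lda}
|\Omega(V)-\Omega(0)-\cL(V)|\le\delta^2\ell^d\sum_{j:\,v_j\ne0}(1+|v_j|).
\ee}

{\it Proof.} All constants below are uniform for bounded $T$. For a closed set $Z$, let $Z^+$ be its unit neighborhood, and let $\Omega_Z(V)$ be the grand potential with fermions excluded from $Z$ by Dirichlet conditions. We first show that
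\be\label{cut}
0\le\Omega_Z(V)-\Omega(V)\le C|Z^+|+G,\qquad G=\sup\sum_{y_k\in Z^+}\big(C+|V(y_k)|\big),
\ee
where the supremum is over configurations allowed by the cores.

The left inequality is the min-max principle. For the right one, choose $\chi^2+\bar\chi^2=1$ with gradients bounded by $C$, such that $\chi=0$ on $Z$ and $\bar\chi=0$ outside $Z^+$. The second quantization of $f\mapsto\chi f\oplus\bar\chi f$ is an isometry $\mathcal J$ into the tensor product of the Fock spaces over the complement of $Z$ and over $Z^+$. It preserves the distribution of the combined configuration, and hence the core conditions. By the IMS localization formula it raises the kinetic energy by $\frac12\sum_k(|\nabla\chi|^2+|\nabla\bar\chi|^2)(y_k)$, to which only fermions in $Z^+$ contribute. The total interaction of one fermion with all others is bounded by $C$. Dropping every potential term that involves the second factor, we get
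\be
H_f+\hat V\ge\mathcal J^\dagger\left[(H_f+\hat V)_Z\otimes1+1\otimes H_{\rm free}\right]\mathcal J-G.
\ee
Here $H_{\rm free}$ describes free Dirichlet fermions in $Z^+$ at zero chemical potential, whose grand potential is at least $-C|Z^+|$. The min-max principle gives (\ref{cut}).

Now let $J=\{j:v_j\ne0\}$, and let $Z$ be the set of points within distance $r_0$ of the boundaries of the cells in $J$. The right side of (\ref{cut}) is then at most $C\ell^{d-1}\sum_J(1+|v_j|)$. The complement of $Z$ consists of one cube of side $\ell-2r_0$ for each $j\in J$, and an exterior region. No core condition links different pieces. By (\ref{tail}), a fermion at depth $t$ in a cube interacts with those outside it by at most $C(1+t)^{-2}$. Decoupling a cube thus costs at most $C\ell^{d-1}$. If $\omega_\ell(\nu)$ is the grand potential of one cube at chemical potential $\nu$, then
\be\label{split}
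\Big|\Omega(V)-\Omega_{\rm ext}-\sum_{j\in J}\omega_\ell(\mu-v_j)\Big|\le C\ell^{d-1}\sum_{j\in J}(1+|v_j|).
\ee
The same estimate holds for $V=0$, with the same $J$ and the same exterior contribution $\Omega_{\rm ext}$.

Next apply this argument to a uniform gas in a box of any side, cutting out all cells and including any leftover strips in $Z$. Its grand potential per volume differs from $\omega_\ell(\nu)/\ell^d$ by at most $C(1+|\nu|)(1/\ell+\ell/L)$. Sending $L\to\infty$ and then $\ell\to\infty$ shows that the pressure $P_T$ at temperature $T$ exists, and that
\be\label{press}
|P_T(\nu)+\omega_\ell(\nu)/\ell^d|\le C(1+|\nu|)/\ell.
\ee
A fixed cube has finitely many particle number sectors, so $\omega_\ell(\nu)$ is continuous in $T\ge0$, uniformly in $\nu$. Then (\ref{press}) implies $\sup_\nu|P_T(\nu)-P(\nu)|/(1+|\nu|)\to0$ as $T\to T_0$. Subtracting the two versions of (\ref{split}) and using (\ref{press}) proves (\ref{lda}). $\square$

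\medskip
Lemma 2 is not sufficient for dispersed bosons. A cell with one boson contributes $g\rho\to0$ to the energy, but $\delta^2\ell^d$ to the error. The remedy is to cut out a weakly perturbed cell only if its density is atypical. The compression energy of such a cell pays for the cut.

\medskip
\textbf{Lemma 3.} {\it If $\delta\le1$, then for every step potential, uniformly in $L$,
\be\label{key}
\Omega(V)-\Omega(0)\ge\cL(V)-C\delta\int|V|.
\ee}

{\it Proof.} Let $\rho_j$ be the mean density in $Q_j$ in an equilibrium state of $H_f+\hat V$. Using this state as a trial state for another step potential $V'$, we get $\Omega(V')\le\Omega(V)+\ell^d\sum_j(v_j'-v_j)\rho_j$. Lemma 2 applied to $V'$ gives
\be
\Omega(V)-\Omega(0)-\rho\int V\ge\ell^d\sum_jb_j,\qquad
b_j=-F(v_j')+(v_j'-v_j)(\rho-\rho_j)-\delta^2(1+|v_j'|)\,\mathbf 1_{v_j'\ne0}.
\ee
Put $A=4C_0+3$ and choose $V'$ as follows.
\begin{itemize}
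\item If $|v_j|\ge\delta$, take $v_j'=v_j$. Then $b_j\ge-F(v_j)-2\delta|v_j|$.
\item If $|v_j|<\delta$ and $|\rho-\rho_j|\le A\delta$, take $v_j'=0$. Then $b_j\ge-A\delta|v_j|$.
\item If $|v_j|<\delta$ and $|\rho-\rho_j|>A\delta$, take $v_j'=2\delta\,{\rm sgn}(\rho-\rho_j)$. Then $b_j\ge(-4C_0+A-3)\delta^2=0$.
\end{itemize}
In every case $b_j\ge-F(v_j)-A\delta|v_j|$, which is (\ref{key}). $\square$

\subsection{Upper bound on the free energy}

Choose $\theta\to0$ so slowly that $\theta R\ge\ell$ and, if $T>0$, also $\theta^{-7/2}T^{3/2}L^3/N\to0$. Let $\varepsilon_p=p^2/2m_b$, and for $T>0$ let $Z_N={\rm Tr}\,e^{-H_b/T}$. In 3D, comparison with an integral gives, for all $t>0$,
\be\label{bose}
\sum_{p\ne0}\frac1{e^{\varepsilon_p/t}-1}\le Ct^{3/2}L^3.
\ee

Take a smooth, compactly supported $\psi$ of mass $\lambda$ and set $\phi(x)=(\lambda R^d)^{-1/2}\psi(x/R)$. Then $gN\phi^2=s\psi^2(x/R)$. Let $V$ be the step potential formed by the cell averages of this function. We put the fermions in an equilibrium state of $H_f+\hat V$.

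At $T=0$ we put all bosons in $\phi$, with kinetic energy $R^dK(\psi)$. The potential they exert on a fermion differs from $V$ by at most $C\ell/R$, on a set holding at most $CR^d$ fermions. The error in Lemma 2 is at most $C\delta^2R^d$. Hence
\be\label{upper}
\Phi(g)-\Phi(0)\le g\rho N+R^d[\cE(\psi)+o(1)].
\ee

For $T>0$, let $p_0=1/\theta R$ and let $\phi'$ be the normalized projection of $\phi$ on momenta $|p|\le p_0$. Then $\|\phi'-\phi\|_2\le C\theta$. We populate the modes $|p|>p_0$ with Boltzmann weights, subject to their total occupation being at most $N$, and call their partition function $Z_>$. The remaining bosons occupy $\phi'$. The free energy of this state for $H_b$ is at most $R^d[K(\psi)+o(1)]-T\ln Z_>$. Since $-\ln(1-e^{-t})\le Ct^{-1/2}$ and $N\propto R^5$,
\be
T\ln\frac{Z_N}{Z_>}\le-T\sum_{0<|p|\le p_0}\ln\big(1-e^{-\varepsilon_p/T}\big)\le CT^{3/2}L^3p_0^2=o(R^3).
\ee
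By (\ref{bose}) the high modes hold $o(N)$ bosons on average. The boson density thus differs from $N\phi^2$ by $o(N)$ in $L^1$, which changes the interaction energy by $o(|g|N)=o(R^3)$. So (\ref{upper}) holds again. The infimum over $\psi$ gives the upper bound in (\ref{main}).

\subsection{Lower bound on the free energy}

Let $\Gamma$ be the exact state, $\Gamma_b$ its bosonic reduction, and $\Gamma_b^0$, $\Gamma_f^0$ the Gibbs states of $H_b$ and $H_f$. We have the identity
\be\label{decomp}
\Phi(g)-\Phi(0)=I_b+I_f+\la H_{bf}\ra.
\ee
At $T>0$, $I_b=TS(\Gamma_b\|\Gamma_b^0)$ and $I_f=TS(\Gamma\|\Gamma_b\otimes\Gamma_f^0)$, where $S(\cdot\|\cdot)$ is the relative entropy. At $T=0$, $I_b=\la H_b\ra$ and $I_f=\la H_f\ra-\Omega(0)$. Both terms are non-negative. Since $|\Phi(g)-\Phi(0)|\le\|H_{bf}\|\le CR^d$, both are at most $CR^d$.

\medskip
{\it Step 1: kinetic energy of the bosons.} Let $\tau=\theta^2R^2$, and let $B=1-e^{\tau\nabla^2}$ act on one boson. We claim that
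\be\label{Ib}
I_b\ge(1-\theta)\frac{N\la B\ra}{2m_b\tau}-o(R^d)=(1-\theta)\frac{\lambda R^d}{\theta^2}\la B\ra-o(R^d).
\ee
At $T=0$ this follows from $1-e^{-\tau p^2}\le\tau p^2$.

At $T>0$ put $\varepsilon_p'=(1-\theta)(1-e^{-\tau p^2})/2m_b\tau$, so that $\varepsilon_p'\le C/\tau$ and $\varepsilon_p-\varepsilon_p'\ge\theta\varepsilon_p$. Let $Z_N'$ be the partition function for the dispersion $\varepsilon-\varepsilon'$. The Gibbs principle gives $I_b\ge N\la\varepsilon'\ra-T\ln(Z_N'/Z_N)$. Removing the constraint on the particle number gives $Z_N'\le\prod_{p\ne0}(1-e^{-(\varepsilon_p-\varepsilon_p')/T})^{-1}$. By (\ref{bose}) and Markov's inequality, $Z_N\ge\frac12\prod_{p\ne0}(1-e^{-\varepsilon_p/T})^{-1}$ for large $N$. Therefore
\be
T\ln\frac{Z_N'}{Z_N}\le T\ln2+\sum_{p\ne0}\frac{\varepsilon_p'}{e^{\theta\varepsilon_p/T}-1}
\le C+CR^3\theta^{-7/2}\frac{T^{3/2}L^3}{N}=o(R^3),
\ee
which proves (\ref{Ib}).

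It follows that $\la B\ra\le C\theta^2$. The factor $1-\theta$ in (\ref{Ib}) can then be absorbed in the error.

\medskip
{\it Step 2: replacing the bosons by their histogram.} Let $\Pi$ be the projector that averages a function over each cell. The Poincar\'e inequality and $\tau\ge\ell^2$ give
\be
\|(1-\Pi)f\|_2\le\|Bf\|_2+\ell\,\|\nabla e^{\tau\nabla^2}f\|_2\le2\la f,Bf\ra^{1/2}.
\ee
Hence $\la1-\Pi\ra\le C\theta^2$. For fixed fermion positions let $W(x)=\sum_kw(x-y_k)$, and let $\bar W$ be its cell average. Both are bounded by $C$, and $\Pi(W-\bar W)\Pi=0$. The Schwarz inequality then gives $|\la W-\bar W\ra|\le C\theta$. In each cell, $\bar W$ equals the number of fermions divided by $\ell^d$, up to a boundary error $C/\ell$. Summing over the bosons,
\be\label{hist}
\la H_{bf}\ra=\la\hat V_X\ra+o(R^d).
\ee

\medskip
{\it Step 3: eliminating the fermions.} For any step potential $V$ that depends on the histogram,
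\be\label{If}
I_f+\la\hat V\ra\ge\E[\Omega(V)-\Omega(0)].
\ee
At $T=0$ this is the inequality $H_f+\hat V\ge\Omega(V)$ at fixed $X$. At $T>0$, measure the histogram and let $\Gamma_f^X$ be the conditional state of the fermions. The relative entropy does not increase under measurements or partial traces \cite{Lindblad}, so $I_f\ge T\,\E S(\Gamma_f^X\|\Gamma_f^0)$. The Gibbs principle for each outcome gives (\ref{If}).

We have $\int V_X=gN$ and $\int|V_X|=\lambda R^d$. Equations (\ref{decomp}), (\ref{hist}), (\ref{If}) and Lemma 3 now give
\be\label{reduced}
\Phi(g)-\Phi(0)\ge I_b+\E\cL(V_X)-o(R^d),\qquad \E\cL(V_X)=g\rho N-\E\int F(V_X).
\ee

\medskip
{\it Step 4: a one-body density.} Let $m=\lfloor N/2\rfloor$, and let $\sigma(x)$ be the probability density of $x_N$ conditioned on $x_1,\dots,x_m$. The heat kernel $k_\tau$ is positive, and $\la f,Bf\ra=\frac12\iint k_\tau(x-x')\|f(x)-f(x')\|^2$ also for vector-valued $f$. We apply the triangle inequality to a purification of $\Gamma$, viewed as a function of $x_N$ at fixed $x_1,\dots,x_m$. This gives the Hoffmann-Ostenhof type bound
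\be\label{ho}
\E\la\sqrt\sigma,B\sqrt\sigma\ra\le\la B\ra.
\ee

The histogram is close to $\sigma$. For a cell $Q$, let $a$ and $b$ be the fractions of the first $m$ and of the last $N-m$ bosons that lie in $Q$, and let $c=\int_Q\sigma$. Then $c$ is the conditional mean of $b$ given $x_1,\dots,x_m$, while $a$ is a function of these variables. By this orthogonality and by permutation symmetry,
\be
\E(a-c)^2+\E(b-c)^2=\E(a-b)^2=\Big(\frac1m+\frac1{N-m}\Big)\,{\rm Prob}(x_1\in Q,\ x_2\notin Q).
\ee
The fraction of all bosons in $Q$ is a convex combination of $a$ and $b$. Summing over the cells,
\be\label{sample}
\E\|n_X-\Pi\sigma\|_2^2\le\frac{C}{N\ell^d}.
\ee

For $0<\eta<1$ and all $v,v'$,
\be
F(v)\le F(v')+\eta|v|+C\eta^{-2}(v-v')^2.
\ee
For $|v|\le\eta/C_0$ this follows from (\ref{Fbound}). Otherwise it follows from the Lipschitz bound and $C|v-v'|\le\eta|v|+C^2(v-v')^2/(4\eta|v|)$. We take $v=V_X$, $v'=gN\Pi\sigma$ and $\eta=|g|^{1/3}$. Using (\ref{sample}), and Jensen's inequality in each cell,
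\be\label{Fsigma}
\E\int F(V_X)\le\E\int F(gN\sigma)+C|g|^{1/3}R^d.
\ee

\medskip
{\it Step 5: passing to $\mathbb R^d$.} Let $\phi=e^{\tau\nabla^2}\sqrt\sigma$. In Fourier space one sees that $\|\phi\|_2\le1$, and that $\tau\|\nabla\phi\|_2^2$ and $\|\phi-\sqrt\sigma\|_2^2$ are both at most $\la\sqrt\sigma,B\sqrt\sigma\ra$. In particular $\E\|\phi^2-\sigma\|_1\le C\theta$.

By the pigeonhole principle we can choose the origin, depending on $\phi$, so that the layer of width $R$ along the boundary of the box carries a mass of $\phi^2$ at most $CR/L$. Let $\chi$ be an IMS cutoff that vanishes on this boundary and equals one outside the layer. Define
\be
\psi(x)=(\lambda R^d)^{1/2}(\chi\phi)(Rx),
\ee
extended by zero to $\mathbb R^d$. This random function satisfies
\be\label{psi}
M(\psi)\le\lambda,\qquad
K(\psi)\le\frac{\lambda}{\theta^2}\la\sqrt\sigma,B\sqrt\sigma\ra+\frac{CR}L,\qquad
\E\|\sigma-(\chi\phi)^2\|_1\to0.
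\ee
By (\ref{Ib}), (\ref{ho}) and (\ref{psi}), $I_b\ge R^d[\E K(\psi)-o(1)]$. By (\ref{Fsigma}), (\ref{psi}) and the Lipschitz property, $\E\int F(V_X)\le R^d[\E U(\psi)+o(1)]$. Hence
\be\label{final}
I_b+\E\cL(V_X)\ge g\rho N+R^d[\E\cE(\psi)-o(1)].
\ee
Lemma 1(ii) gives $\cE(\psi)\ge e(\lambda)$. With (\ref{reduced}), the upper bound and Lemma 1(i), this proves part (a).

\subsection{Densities of bosons and fermions}

Since the two bounds agree, $\E\cE(\psi)\to e(\lambda)$, and (\ref{psi}) gives $\E M(\psi)\to\lambda$. We always have $\cE(\psi)\ge e(\lambda)$ and $M(\psi)\le\lambda$, so both quantities converge in probability.

The $L^1$ Poincar\'e inequality gives $\|(1-\Pi)(\chi\phi)^2\|_1\le C(\ell/R)K(\psi)^{1/2}$. We combine this with (\ref{psi}), (\ref{sample}), the Schwarz inequality and $R^d/N\to0$. For every fixed $D$ the result is
\be\label{transfer}
\E\sup_{\mathcal B}\int_{\mathcal B}|n_X-(\chi\phi)^2|\to0,
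\ee
where $\mathcal B$ runs over all balls of radius $DR$ in the periodic box.

Let $\lambda>\lambda_c$. By Lemma 1(iii), the $L^2$ distance from $\psi$ to the set of minimizers tends to zero in probability. That set is compact up to translations. For every $\epsilon$ there is thus a $D$ such that, with probability tending to one, some ball $\mathcal B$ carries a mass of $(\chi\phi)^2$ at least $1-\epsilon$. Since $\int n_X=1$, Eq.~(\ref{transfer}) gives $\|n_X-(\chi\phi)^2\|_1\to0$ in probability. This proves (b).

Let $\lambda<\lambda_c$ and pick $\lambda_1\in(\lambda,\lambda_c)$. Since $e(\lambda_1)=0$, Lemma 1(ii) gives $\cE(\psi)\ge[1-(\lambda/\lambda_1)^{2/d}]K(\psi)$. So $K(\psi)\to0$ in probability. The one-dimensional marginals of $\psi^2$ are bounded by $(MK)^{1/2}$, hence the mass of $(\chi\phi)^2$ in any ball $\mathcal B$ is at most $CDK(\psi)^{1/2}$. With (\ref{transfer}) and $\ell/R\to0$, this proves (c).

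Finally, part (a) together with (\ref{decomp}), (\ref{hist}) and (\ref{final}) implies $I_f+\la\hat V_X\ra\le\E\cL(V_X)+o(R^d)$. Let $h=-\epsilon\,{\rm sgn}[\rho_X-P'(\mu-V_X)]$ on $S_X$ and $h=0$ elsewhere. Applying (\ref{If}) and Lemma 3 to $V_X+h$ and subtracting, we get
\be
\E\int h\rho_X\ge\E\int[P(\mu-V_X)-P(\mu-V_X-h)]-o(R^d).
\ee
The function $P'$ is bounded, monotone and continuous, so it has a uniform modulus of continuity $\varpi$. Therefore
\be
\E\int_{S_X}|\rho_X-P'(\mu-V_X)|\le C\varpi(\epsilon)R^d+o(R^d)/\epsilon.
\ee
Taking the limit (\ref{limit}) and then $\epsilon\to0$ proves (d). $\square$

\section{Conclusions}
\label{conclusions}

We have shown that the self-localization of bosons in a Fermi gas, found numerically in mean-field theory in Ref.~\cite{TS}, occurs in the many-body problem at large boson number. In 3D it is a first-order transition at the coupling (\ref{gc}). The threshold, the binding energy and the density profiles depend on the fermions only through their equation of state, whatever their phase. In a compressible 1D gas a soliton forms at every value of the scaled coupling, for repulsion and for attraction.

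The Theorem gives the leading order at large $N$ for a weak boson-fermion potential of fixed range. It provides no error bar at a given $N$ and does not cover a single impurity. It also does not exclude, below the threshold, much larger structures with binding energy $o(R^d)$. Direct interactions between bosons were omitted, and we expect this to be justified when they are weak compared with $\kappa g^2$.

In a uniform Fermi gas the droplet should be visible in single images, at a position that varies from shot to shot. Equation (\ref{gc}) predicts a critical boson number proportional to $a_{bf}^{-5/2}$. By (\ref{number}), at fixed density and coupling this number should be smaller in a unitary superfluid than in an ideal gas by the Bertsch factor $\xi\approx0.38$ \cite{Ku}. This ratio does not depend on the constant $\Lambda$.

\end{document}
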